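# Barnette's conjecture for infinite graphs with few ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnette's conjecture, now a theorem, states that finite planar cubic 3-connected bipartite graphs are Hamiltonian. By work of Kündgen, Li and Thomassen, its infinite version for Hamiltonian curves holds for one end and fails for seven. We prove that it holds for two ends.

For Hamilton circles we show that three ends already allow a counterexample.

## §1. Introduction

### 1.1. Hamiltonian curves

A finite or infinite graph is a *Barnette graph* if it is planar, cubic, 3-connected and bipartite. Barnette [1] conjectured in 1969 that all finite such graphs are Hamiltonian. This was recently confirmed in the following form.

**Theorem 1.1** (OpenAI 2026 [8]). *For every edge $e$ of a finite Barnette graph there is a Hamilton cycle that avoids $e$.*

To state an infinite version, let $|G|$ be the Freudenthal compactification of a connected locally finite graph $G$. A *Hamiltonian curve* is a closed curve in $|G|$ that meets every vertex exactly once. Kündgen, Li and Thomassen [6] showed that such a curve exists if and only if every finite set of vertices lies on a cycle. They also reduced the one-ended case of Barnette's conjecture to the finite one, so the following is now known.

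**Theorem 1.2** (Kündgen, Li and Thomassen 2017 [6], with Theorem 1.1). *Every one-ended Barnette graph has a Hamiltonian curve. There is a Barnette graph with seven ends that has none.*

For several ends they obtain Hamiltonian curves under an additional 3-flow hypothesis. The first case that their results leave open is this:

(i) Does every two-ended Barnette graph have a Hamiltonian curve?

A second end brings a new difficulty. In any cut of a finite cubic bipartite graph, the numbers of edges with their black endvertex on the one side and on the other agree modulo 3. A finite cut between two ends need not satisfy this: it may consist of four edges whose black endvertices all lie on the same side. Large finite portions of such a graph cannot be completed to finite Barnette graphs by capping off the two ends. We show that the answer to (i) is positive all the same.

**Theorem 1.** *Every Barnette graph with at most two ends has a Hamiltonian curve.*

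We cap off the ends at the cost of one vertex of degree 2 each, and then apply the following extension of Barnette's conjecture.

**Theorem 2.** *Let $H$ be a finite bipartite graph obtained from a planar cubic 3-connected graph by subdividing two of its edges once each. Then $H$ is Hamiltonian.*

Theorem 2 also determines how far the number of edges in Barnette's conjecture can be raised.

**Corollary 1.3.** *Every planar 3-connected bipartite graph with $n$ vertices and at most $3n/2+1$ edges is Hamiltonian.*

This bound is sharp, since the non-Hamiltonian Herschel graph has 11 vertices and 18 edges.

Our proof of Theorem 2 builds on the method of [8], whose states go back to Tutte [9]. The pairs of states, the flow argument, the disc count, the exponential sum and the recovery of the cycle all come from [8]. In our setting the dual graph has two faces of length 2, and the disc identity of [8] fails for cycles that separate them. The main new step is to correct the phases in the sum by a crossing number, a device familiar from dimer theory (cf. [5]). One choice of correction preserves both the cancellation and the non-vanishing on which the method rests.

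### 1.2. Hamilton circles

A Hamiltonian curve may visit an end repeatedly. A *Hamilton circle*, that is, a homeomorphic copy of $S^1$ in $|G|$ containing all vertices, may not. The two notions agree when all ends have degree at most 3 [7, Lemma 3.4], so for such graphs Theorem 1 yields a Hamilton circle. This leads to a second question:

(ii) Does every Barnette graph with a Hamiltonian curve have a Hamilton circle?

It does not, even when the ends have degree 4.

**Example 3.** *There is a Barnette graph with exactly three ends, all of degree 4, that has a Hamiltonian curve but no Hamilton circle.*

For circles this lowers the number of ends in a counterexample from seven to three. We do not determine the exact threshold for either notion. For curves, the cases of three to six ends remain open. For circles, the cases of one and two ends remain open when an end has degree greater than 3.

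### 1.3. Organisation of the paper

Section 2 collects the facts that we quote. Section 3 contains the proofs of Theorem 2 and Corollary 1.3. We deduce Theorem 1 in Section 4 and construct Example 3 in Section 5.

## §2. Preliminaries

Our terminology is that of [2]. We call the two classes of a bipartite graph *black* and *white*.

The edges of a Hamilton circle form a 2-factor that meets every finite cut in an even number of edges [2, Ch. 8]. This 2-factor cannot contain three disjoint rays from the same end, because no three arcs in $S^1$ meet pairwise in just one common endpoint.

In the other direction we use two standard facts [2, 3, 4]. A spanning subgraph that meets every non-empty finite cut has a connected closure in $|G|$. An edge set that has a connected closure and meets every finite cut evenly admits a topological Euler tour. Together they give the following.

**Lemma 2.1.** *If a connected locally finite graph has a 2-factor that meets every non-empty finite cut in a positive even number of edges, then it has a Hamiltonian curve.*

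Counting the edges of a finite bipartite graph from both sides gives

$$\sum_{v\text{ black}}(d(v)-3)\equiv\sum_{v\text{ white}}(d(v)-3)\pmod 3. \tag{1}$$

Similarly, if exactly three edges leave a finite set $Y$ of vertices of degree 3 in a bipartite graph, then their endvertices in $Y$ all have the same colour.

Finally, a 3-edge-connected cubic multigraph with at least four vertices is simple and 3-connected. The following two operations preserve 3-connectedness [2, §3.2]:

- subdividing two distinct edges and joining the two new vertices;
- splitting a vertex of degree 4 into two adjacent vertices of degree 3.

## §3. Theorem 2 – two vertices of degree 2

We begin with the finite result.

**Theorem 2.** *Let $H$ be a finite bipartite graph obtained from a planar cubic 3-connected graph by subdividing two of its edges once each. Then $H$ is Hamiltonian.*

Let $H$ be a smallest counterexample, obtained from the cubic graph $H_0$. By (1), one of its vertices of degree 2 is black and the other is white. Hence both colour classes contain the same number $k$ of vertices of degree 3.

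**Lemma 3.1.** *If exactly three edges of $H$ leave a set $Y$ of vertices of degree 3, then $|Y|=1$.*

*Proof.* Suppose that $|Y|>1$. We have $Y\ne V(H_0)$, since four edges leave $V(H_0)$. As $H_0$ is 3-edge-connected, $Y$ therefore defines a 3-edge cut of $H_0$, and no subdivided edge has both endvertices in $Y$. The other side of this cut is not a single vertex, because the two vertices of degree 2 have no common neighbour. So both sides are connected and have at least three vertices.

The three edges leaving $Y$ have their endvertices in $Y$ of the same colour. Hence contracting $Y$ in $H$ gives a smaller graph as in Theorem 2, while contracting $V(H)\setminus Y$ gives a Barnette graph. The former has a Hamilton cycle, which avoids one of the three edges. By Theorem 1.1 the latter has a Hamilton cycle avoiding the same edge. The two cycles combine to a Hamilton cycle of $H$, a contradiction. ∎

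Let $T$ be the plane dual of $H$. Its faces are $k$ black triangles, $k$ white triangles, a black digon and a white digon. Every edge lies on one black and one white face. There are no loops, and the only parallel edges are those bounding the digons. By Euler's formula, $T$ has $k+2$ vertices.

Draw $T$ with polygonal edges and with the black digon as its outer face. Call the two vertices of this digon the *roots*. Let $X$ be the set of the other $k$ vertices, and let $A$ be the set of black triangles. For a region $f$ made up of faces of $T$, let $\sigma(f)$ be the number of black triangles minus the number of white triangles in $f$.

A *state* is a bijection $r\colon A\to X$ with $r(t)\in V(t)$ for all $t\in A$. A *pair* is an ordered pair $(r,s)$ of states with $r(t)\neq s(t)$ for all $t\in A$.

The proof has three steps. We show that pairs exist, then find a pair for which a certain subgraph of $T$ is a forest, and finally turn this forest into a Hamilton cycle.

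**Lemma 3.2.** *Let $K$ be a connected induced subgraph of $T$ with $p$ vertices and $m$ edges, and suppose that exactly $b$ black triangles have all their vertices in $K$. Then $m-b\le 2p-2$.*

*Proof.* We may assume that $p\ge2$. For a face $f$ of $K$ let $d(f)$ be the length of its boundary walk. Put $\beta(f)=1$ if $f$ is a black triangle of $T$, and $\beta(f)=0$ otherwise. Set

$$c(f):=4-d(f)+\sigma(f)-2\beta(f).$$

Since $\sum_f\sigma(f)=0$, Euler's formula gives $\sum_f c(f)=8-4p+2(m-b)$. So we have to show that $\sum_f c(f)\le4$.

Count the sides of the faces of T in $f$, with sign $+1$ for black faces and $-1$ for white faces. Edges outside $K$ cancel, leaving a sum of $d(f)$ signs. Hence $\sigma(f)\equiv d(f)\pmod 2$, so $c(f)$ is even. Moreover $3\sigma(f)\le d(f)+2$, and $3\sigma(f)\le d(f)$ if $f$ contains no digon.

As $d(f)\geq 2$, the first bound gives $c(f)\le 10/3$, and thus $c(f)\le2$, for every $f$.

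Now suppose that $f$ contains no digon. Then $d(f)\ge3$. If $d(f)=3$, then $f$ is a face of $T$ by Lemma 3.1, and $c(f)=0$ whichever colour it has. If $d(f)\ge4$, the second bound gives $c(f)\le4/3$, and thus $c(f)\le0$.

At most two faces of $K$ contain a digon, so $\sum_f c(f)\le4$. ∎

**Lemma 3.3.** *There is a pair.*

*Proof.* Join a source to each vertex of $X$ with capacity 2. Join each vertex of $X$ to its incident triangles in $A$ with capacity 1, and each triangle in $A$ to a sink with capacity 2. An integral flow of value $2k$ yields a 2-factor of the incidence graph of $X$ and $A$. This splits into two perfect matchings, which form a pair.

A cut whose source side meets $X$ in $S$ has capacity at least

$$2(k-|S|)+\sum_{t\in A}\min\{2,|V(t)\cap S|\}.$$

So by the max-flow min-cut theorem it suffices to show that the last sum is at least $2|S|$.

Let $U:=V(T)\setminus S$. Let $m$ be the number of edges of $T[U]$, and let $b$ be the number of black triangles with all their vertices in $U$. Applying Lemma 3.2 to each component gives $m-b\le2|U|-2$.

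The summand for $t$ equals 2 minus the number of sides of $t$ in $T[U]$, plus 1 if $V(t)\subseteq U$. As $U$ contains the roots, exactly $m-2$ edges of $T[U]$ are sides of black triangles. The sum is therefore

$$2k-(m-2)+b\ \ge\ 2k+4-2|U|\ =\ 2|S|. \qquad ∎$$

We now define two antisymmetric functions on the directed edges of $T$. Put $\delta(e)=1$ if the black face at $e$ lies on its left, and $\delta(e)=-1$ otherwise. Fix a path in $H$ from the white to the black vertex of degree 2, viewed as a curve from the white digon to the outer face. Put $\eta(e)=1$ if this curve crosses $e$ from left to right, $\eta(e)=-1$ if it crosses $e$ from right to left, and $\eta(e)=0$ otherwise. Extend $\delta$ and $\eta$ additively to directed cycles.

Cycles of $T$ may have length 2. For a cycle $C$, write $C^+$ for its anticlockwise orientation and $\operatorname{int}C$ for its inside. Thus $\eta(C^+)$ is 1 if $C$ encloses the white digon, and 0 otherwise.

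Given a state $r$, an *$r$-cycle* is a directed cycle each of whose edges is a side of some $t\in A$ and starts at $r(t)$.

**Lemma 3.4.** *For every state $r$ and every $r$-cycle $C$,*

$$\sigma(\operatorname{int}C)=\delta(C^+)+2\qquad\text{and}\qquad\delta(C^+)=\eta(C^+)-3.$$

*Proof.* Let $h$ be the length of $C$, and put $\varepsilon:=\eta(C^+)$. Suppose that $\operatorname{int}C$ contains $I$ vertices, $B$ black triangles and $W$ white triangles. Let $\ell$ be the number of edges of $C$ whose black face lies inside, so that $\delta(C^+)=2\ell-h$. Euler's formula and the signed count of sides give

$$B+W=2I+h-2\qquad\text{and}\qquad 3(B-W)-2\varepsilon=\delta(C^+).$$

No root lies on $C$ or inside it. For a vertex $v$ inside $C$, the triangle $r^{-1}(v)$ lies inside $C$. For a vertex $v$ on $C$, the triangle $r^{-1}(v)$ is the black face at the edge of $C$ starting at $v$. Conversely, $r$ maps each black triangle inside $C$ to a vertex on or inside $C$. Hence $B=I+\ell$.

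It follows that $B-W=2\ell-h+2=\delta(C^+)+2$. Substituting this into the second displayed equation gives $\delta(C^+)=\varepsilon-3$. ∎

For a state $s$, let $Q_s$ be the spanning subgraph of $T$ that contains, for each $t\in A$, the side of $t$ opposite $s(t)$.

**Lemma 3.5.** *There is a pair $(r,s)$ such that $Q_s$ is a forest.*

*Proof.* Choose a *centre* in each black face and join it to the vertices of that face by internally disjoint polygonal *spokes*. They cut the face into *sectors*, one for each side. For $t\in A$ and $v\in V(t)$, let $a(t,v)$ be the integral of $x\,dy$ along the spoke from the centre of $t$ to $v$.

For a pair $(r,s)$, let $e_t$ be the side of $t$ directed from $r(t)$ to $s(t)$, and put

$$J(r,s):=\sum_{t\in A}\big(\delta(e_t)+2\eta(e_t)\big).$$

With $\zeta:=e^{\pi i/6}$, define

$$Z(z):=\sum_{(r,s)}\zeta^{J(r,s)}\exp\Big(z\sum_{t\in A}a(t,s(t))\Big),$$

where the outer sum ranges over all pairs. We show that the pairs for which $Q_s$ contains a cycle contribute 0, but that $Z$ is not identically 0.

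*Cancellation.* Fix a state $s$ and a cycle $C$ in $Q_s$. Given a pair $(r,s)$, let $u(t)$ be the vertex of $t$ other than $r(t)$ and $s(t)$. Direct the edge of $Q_s$ on $t$ from $r(t)$ to $u(t)$. All out-degrees are at most 1, so $C$ becomes an $r$-cycle.

Replace $r(t)$ by $u(t)$ for the triangles $t$ that supply the edges of $C$. This permutes the vertices of $C$ among these triangles, so it gives another pair $(r',s)$. The map $r\mapsto r'$ is an involution without fixed points.

Consider one of the changed triangles, and abbreviate its vertices to $r,s,u$. The function $\delta$ takes the same value on the three sides $ru$, $us$ and $sr$, while $\eta$ sums to 0 over them. Hence

$$\delta(us)-\delta(rs)=2\delta(ru)\qquad\text{and}\qquad\eta(us)-\eta(rs)=-\eta(ru).$$

Summing over $C$ and using Lemma 3.4, we obtain

$$J(r',s)-J(r,s)=2\delta(C)-2\eta(C)=\pm6.$$

Since $\zeta^{6}=-1$, the terms of $(r,s)$ and $(r',s)$ cancel.

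*Non-vanishing.* For any pair, the edges $e_t$ form disjoint $r$-cycles that cover $X$. Group the pairs by the underlying undirected graph $D$ of these cycles. The pairs in one group correspond bijectively to the ways of orienting the cycles of $D$.

For a cycle $C$ of $D$, let $L^+(C)$ and $L^-(C)$ be the sums of $a(t,s(t))$ over its triangles when $C$ is oriented anticlockwise and clockwise, respectively. Replace each edge $e_t$ of $C^+$ by the two spokes from its tail to its head. This pushes the edge across a sector whose interior avoids the rest of the curve, so the result is again a simple anticlockwise curve. The integral of $x\,dy$ along it is $L^+(C)-L^-(C)$. By Green's theorem this is the enclosed area, so $L^+(C)>L^-(C)$.

By Lemma 3.4, the cycle $C^+$ contributes $3\eta(C^+)-3$ to $J$, and the opposite orientation contributes the negative of this. The group of $D$ therefore contributes

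$$\prod_{C:\ \eta(C^+)=0}(-i)\big(e^{zL^+(C)}-e^{zL^-(C)}\big)\prod_{C:\ \eta(C^+)=1}\big(e^{zL^+(C)}+e^{zL^-(C)}\big)$$

to $Z(z)$. If the first product has $q(D)$ factors, then the Taylor series of this expression begins with a positive real multiple of $(-iz)^{q(D)}$.

By Lemma 3.3 there is at least one group. If $q$ is the least value of $q(D)$, then the coefficient of $z^q$ in $Z$ is a positive multiple of $(-i)^q$. So $Z$ is not identically 0. ∎

*Proof of Theorem 2.* Let $(r,s)$ be as in Lemma 3.5. When each edge of $Q_s$ is directed away from its vertex $r(t)$, the roots have out-degree 0 and all other vertices have out-degree 1. So every component of the forest $Q_s$ contains exactly one root.

Let $N$ be the plane graph formed by all the spokes, including the two in the black digon. Each face of $N$ consists of one white face of $T$ together with the sectors across its sides. Delete from $N$ the spoke from the centre of $t$ to $s(t)$, for every $t\in A$. What remains is a subdivision of $Q_s$ together with a path joining the roots, and this is a spanning tree of $N$. By plane duality, the duals of the deleted spokes form a tree on the set of white faces.

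Root this tree at the white digon. Its edge belonging to $t\in A$ joins the white faces across the two sides of $t$ at $s(t)$. Of these two sides, let $p_t$ be the one whose white face is farther from the root. Then $P:=\{p_t:t\in A\}$ contains exactly one side of every triangle, black or white, and no side of either digon.

Suppose that $P$ contains a cycle $C$. Directing each $p_t$ away from $s(t)$ gives out-degrees at most 1, so $C$ becomes an $s$-cycle. For each triangle inside $C$, count its side in $P$, with sign $+1$ if the triangle is black and $-1$ if it is white. The edges of $P$ inside $C$ cancel, so $\sigma(\operatorname{int}C)=\delta(C^+)$. This contradicts Lemma 3.4.

Thus $P$ contains no cycle, and the edges of $H$ dual to $E(T)\setminus P$ form a connected spanning subgraph. Every vertex has degree 2 in it, so it is a Hamilton cycle. This contradicts the choice of $H$. ∎

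*Proof of Corollary 1.3.* The two sums in (1) are non-negative and add up to at most 2. So they are both 0 or both 1. In the first case Theorem 1.1 applies.

In the second case, two vertices have degree 4 and all others have degree 3. Split each of the two into adjacent vertices of degree 3, respecting the embedding, and subdivide the two new edges. The resulting graph is bipartite, so it has a Hamilton cycle by Theorem 2. This cycle contains both new paths of length 2, and contracting them gives a Hamilton cycle of the original graph. ∎

## §4. Theorem 1 – positive answer to question (i)

We now pass to infinite graphs.

**Theorem 1.** *Every Barnette graph with at most two ends has a Hamiltonian curve.*

Let $G$ be an infinite Barnette graph and let $S$ be a non-empty finite connected set of vertices. To *cap* a component $K$ of $G-S$ is to replace it by a finite graph, its *cap*, and to let the edges between $S$ and $K$ end in this cap instead.

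**Lemma 4.1.** *The components of $G-S$ can be capped so that the resulting graph is bipartite, arises from a planar cubic 3-connected graph by subdividing some edges once, and has at most one vertex of degree 2 in each cap.*

*Proof.* Contract each component of $G-S$ to a vertex, keeping parallel edges. This gives a finite 3-edge-connected planar multigraph. Embed it, and replace each contracted vertex by a facial cycle with one vertex for each incident edge. Call the new faces *marked*.

The resulting cubic graph is 3-edge-connected. Indeed, a cut with at most two edges would have to meet one of the new cycles, and would then consist of two edges of that cycle. But the graph stays connected when all edges of this cycle are deleted, since every new vertex has a neighbour in $S$.

Give each new vertex the colour opposite to that of its neighbour in $S$, and subdivide each monochromatic edge once. The graph is now bipartite, and each vertex of degree 2 lies on a marked face.

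While some marked face has at least two vertices of degree 2, choose two of them that are consecutive on its boundary. Join them through the face by an edge if their colours differ, and by a path of length 2 otherwise. One of the two resulting faces has all the remaining vertices of degree 2 of this cap on its boundary; mark this face in place of the old one.

Each step keeps the graph plane and bipartite and reduces the number of vertices of degree 2. In the underlying cubic graph it subdivides two distinct edges and joins the new vertices, so that graph stays 3-connected. Each of its edges is still subdivided at most once. The process therefore ends with a graph as required. ∎

*Proof of Theorem 1.* By Theorem 1.1 we may assume that $G$ is infinite. Choose finite connected sets $S_0\subseteq S_1\subseteq\cdots$ with union $V(G)$ such that all components of $G-S_n$ are infinite. Then $G-S_n$ has at most two components.

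Cap them as in Lemma 4.1 to obtain $H_n$. This graph has at most two vertices of degree 2, and by (1) it cannot have exactly one. So it has a Hamilton cycle $C_n$, by Theorem 1.1 or Theorem 2.

Each edge of $G$ is an edge of $H_n$ for all large $n$. After passing to a subsequence, we may assume that each edge of $G$ lies either in all but finitely many $C_n$ or in only finitely many. The edges of the first kind form a 2-factor $F$ of $G$.

Consider a non-empty finite cut of $G$. For large $n$, all its edges have both endvertices in $S_n$. Each component of $G-S_n$ then lies on one side of the cut, together with its neighbours. Placing its cap on that side shows that the same edges form a cut of $H_n$. Hence $C_n$ meets the cut in a positive even number of edges, and so does $F$. By Lemma 2.1, $G$ has a Hamiltonian curve. ∎

## §5. Example 3 – negative answer to question (ii)

It remains to give the counterexample for circles.

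**Example 3.** *There is a Barnette graph with exactly three ends, all of degree 4, that has a Hamiltonian curve but no Hamilton circle.*

We use an infinite hexagonal tube that a Hamilton circle can enter and leave only once. Such a tube is cubic, yet it behaves like a single vertex of degree 4.

**Construction 5.1.** The Herschel graph has vertices $z,z'$ and $x_i,y_i,y_i'$ for $i\in\mathbb Z_3$. The vertex $z$ is adjacent to all $y_i$, and $z'$ is adjacent to all $y_i'$. The vertex $x_i$ is adjacent to $y_{i-1},y_i,y_i',y_{i-1}'$. This graph is planar and 3-connected, and the neighbours of $x_i$ appear around it in the cyclic order listed.

A *tube* consists of the disjoint *rings*

$$R_n=w^n_0\,b^n_0\,w^n_1\,b^n_1\,w^n_2\,b^n_2\,w^n_3\,b^n_3\,w^n_0\qquad(n\in\mathbb N)$$

and the edges $b^n_jw^{n+1}_j$. Obtain $G$ from the Herschel graph by replacing each $x_i$ with a tube, joining $w^0_0,\dots,w^0_3$ to the four neighbours of $x_i$ in their cyclic order. For a given tube, let $E_n$ be the set of the four edges at $w^n_0,\dots,w^n_3$ that do not lie on $R_n$.

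The graph $G$ is planar and cubic. Three of its faces are octagons and all others are hexagons. It is bipartite, with black vertices $y_i$, $y_i'$ and $b^n_j$. Each tube contains exactly one end, and this end has degree 4.

**Lemma 5.2.** *The graph $G$ is 3-connected.*

*Proof.* Suppose that $G$ has a cut with at most two edges. If the cut contains no edge of a ring, then each tube lies on one side, and we obtain a cut of the same size in the Herschel graph. So the cut consists of two edges of one ring $R$. But $G-E(R)$ has exactly two components, and all eight edges of $R$ run between them, a contradiction. ∎

**Lemma 5.3.** *If a 2-factor $F$ of $G$ contains all four edges of $E_0$ for some tube, then it contains four disjoint rays in that tube.*

*Proof.* Summing the $F$-degrees over the white and over the black vertices of $R_n$ gives

$$|F\cap E_n|+|F\cap E(R_n)|=8=|F\cap E_{n+1}|+|F\cap E(R_n)|.$$

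By induction, $E_n\subseteq F$ for all $n$. So $F$ meets each ring $R_n$ in a perfect matching, which links the edges of $E_n$ one-to-one to those of $E_{n+1}$. ∎

*Proof of Example 3.* By Lemma 5.2, $G$ is a Barnette graph. Suppose that it has a Hamilton circle, with edge set $F$. The six vertices $y_i,y_i'$ are independent, so they are incident with twelve edges of $F$. Four of these edges end at $z$ or $z'$, and the other eight enter the tubes. Each of the three cuts $E_0$ contains an even number of them, so one contains four. By Lemma 5.3 the circle contains four disjoint rays from one end, which is impossible.

To obtain a Hamiltonian curve, it suffices by [6] to show that every finite set of vertices lies on a cycle. Fix $n\in\mathbb N$.

Any non-empty subset of $E_0$ extends to disjoint paths that cover $R_0,\dots,R_n$ and reach $R_{n+1}$ in the same cyclic order. To see this, let each path follow the current ring in the positive direction, stop just before the next vertex at which a path enters that ring, and then move on to the next ring. Disjoint pairs of cyclically consecutive paths can be joined along disjoint arcs of $R_{n+1}$.

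Now consider the closed trail

$$x_0\,y_0\,z\,y_1\,x_2\,y_2\,x_0\,y_2'\,z'\,y_1'\,x_1\,y_0'\,x_0$$

in the Herschel graph. It passes through $x_0$ twice, each time along two cyclically consecutive edges, and through every other vertex once. Replace its passages through the $x_i$ by paths in the tubes as above. This gives a cycle of $G$ that contains all vertices outside the tubes and all vertices of $R_0,\dots,R_n$ in every tube. Since $n$ was arbitrary, $G$ has a Hamiltonian curve. ∎

## References

[1] D. Barnette, *Conjecture 5*, in: Recent Progress in Combinatorics (W. T. Tutte, ed.), Academic Press, 1969.

[2] R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.

[3] R. Diestel, *Locally finite graphs with ends: a topological approach*, arXiv:0912.4213.

[4] R. Diestel and D. Kühn, *On infinite cycles I*, Combinatorica **24** (2004), 69–89.

[5] R. Kenyon, *Conformal invariance of loops in the double-dimer model*, Comm. Math. Phys. **326** (2014), 477–497.

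[6] A. Kündgen, B. Li and C. Thomassen, *Cycles through all finite vertex sets in infinite graphs*, European J. Combin. **65** (2017), 259–275.

[7] B. Li, *Faithful subgraphs and Hamiltonian circles of infinite graphs*, arXiv:1902.06402.

[8] OpenAI, *Paired states and Hamiltonian cycles in cubic bipartite planar graphs*, preprint, September 2026, github.com/openai/math.

[9] W. T. Tutte, *Duality and trinity*, in: Infinite and Finite Sets, Colloq. Math. Soc. János Bolyai 10, North-Holland, 1975.
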